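\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Robust Conflict Decodable Codes with Half-Singleton Dimension and Polynomial-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time robust conflict decoder for bivariate polynomial codes of length $n$ and distance $d$. The decoder sees only which pairs of storage nodes report a conflict, and any $t\le (d-1)/2$ nodes may lie. Applebaum and Kachlon attained dimension $(n-d+2)/2$ in this model with an exponential-time decoder, and reached quasipolynomial time by lowering the dimension to $(n-d+3)/3$. Our decoder keeps the dimension $(n-d+2)/2$ for all $n,d,t$. It also applies to the cooperative regenerating code of Wang and Zhang, whose dimension is larger when $t$ is smaller. The evaluation points are drawn at random from a field of size $2^{O(n^2)}$. The proof establishes three subspace properties of bivariate words, from which we derive a polynomial-time search for a maximum clique in their agreement graphs.
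\end{abstract}

\section{Introduction}
A distributed storage system keeps one symbol of a codeword at each of its $n$ nodes. If the source is faulty, the distributed symbols may fail to form a codeword, and the nodes need to detect this without publishing their contents. A standard solution lets every two nodes compare their symbols and announce a single bit. From these bits one must discard a few nodes so that the remaining honest nodes hold symbols of one codeword, even though some announcements are false. This step is central to verifiable secret sharing, where it has been carried out with bivariate polynomials since \cite{BGW}.

Suppose at most $t$ nodes lie. The direct method looks for $n-t$ nodes with no reported conflict among them. This is a clique problem, and the liars can make it NP-hard. The star algorithm \cite{BCG} runs in polynomial time, but the clique it guarantees has only $n-2t$ nodes. For this reason some round-optimal protocols, such as those of \cite{AKP}, used exponential time.

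Applebaum and Kachlon \cite{AK} isolated the problem under the name {\it robust conflict decoding}. They show that the symmetric bivariate code, of dimension $(n-d+2)/2$, can be decoded up to half the distance, and that this dimension is the best possible in a natural class of codes. Their robust decoder for it takes exponential time. They then pass to trivariate polynomials, whose conflict graphs have more structure, and obtain a quasipolynomial-time decoder at dimension $(n-d+3)/3$. Polynomial time is reached there when $t$ stays a constant factor below its limit. It remained open whether efficient decoding requires this loss of dimension. To our knowledge, no subexponential-time decoder up to half the distance was known at dimension $(n-d+2)/2$.

In this paper we show that no loss is needed. For almost all evaluation points in a large field, the bivariate code itself has a polynomial-time robust decoder for every $t\le(d-1)/2$. The same decoder works for the code of Wang and Zhang \cite{WZ}, which has dimension
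$$\frac{(n-d+1)(n-2t)}{2n-d-2t}\;.$$
This exceeds $(n-d+2)/2$ whenever $2t+2<d<n$.

In the code of \cite{WZ}, a node stores a row and a column of a bivariate polynomial, and is regenerated by interpolating the values it shares with its helpers. We use a similar interpolation to count dimensions. If two nodes are moved to the same evaluation point and have enough common helpers, then they are regenerated identically. This bounds the space of words having a given agreement graph, and so restricts which graphs can occur.

Several ideas are borrowed. The plan of first removing reports that cannot be honest, and then searching the structured graph that remains, is from \cite{AK}. The linear system behind our removal rule is that of Kalai's hyperconnectivity matroid \cite{Kalai}. Merging the points of a color class is a known tool in rigidity theory, see \cite{KLM}. We also use dependent random choice \cite{FS}, a duality of Cayley--Bacharach type \cite{EGH}, and Adleman's fixing of random bits \cite{Adleman}. Cliques are known to be tractable in graphs whose nonadjacent vertices have $O(\log n)$ common neighbors \cite{Fox}, but our graphs obey no such bound.

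The rest is arranged as follows. Section II describes the problem and the codes. Section III proves the subspace properties. Section IV constructs the decoder, and Section V concludes.

\section{Problem Description}
Consider a code of length $n$ and minimum distance at least $d$. Its {\it dimension} is the logarithm of the number of codewords, taken to the base of the alphabet size. Fix $t$ with $2t+1\le d\le n$. Following \cite{AK}, the process has three stages.
\begin{itemize}
\item In stage $0$, each node in $[n]=\{1,\dots,n\}$ receives an arbitrary symbol. A set $B$ of at most $t$ nodes is corrupt, and the nodes in $H=[n]\setminus B$ are honest.
\item In stage $1$, two honest nodes report a conflict if and only if no codeword agrees with both of their symbols. The reports of pairs that meet $B$ are arbitrary. The reported conflicts form a graph $K$.
\item In stage $2$, a decoder that sees only $K$ outputs either $\bot$ or a set $E$ of at most $t$ nodes.
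\end{itemize}
The decoder is {\it $t$-robust} if two conditions always hold. {\it Soundness} requires that if the output is $E$, then exactly one codeword agrees with the symbols in $H\setminus E$. {\it Validity} requires that if some codeword agrees with the symbols in $H$, then the output is not $\bot$.

Put $m=n-d+1$ and $\ell=n-2t$, so that $m\le\ell$. Fix distinct points $x_1,\dots,x_n\in\F_q$, where $q$ is odd. In the code $\mathcal{C}_1$ the file is a polynomial $F(X,Y)$ with $\deg_XF<m$ and $\deg_YF<\ell$, and node $u$ stores
$$f_u(Y)=F(x_u,Y),\qquad g_u(X)=F(X,x_u).$$
The alphabet of node $u$ consists of all pairs $(f_u,g_u)$ of degrees less than $\ell$ and $m$ with $f_u(x_u)=g_u(x_u)$. So the dimension is $m\ell/(m+\ell-1)$. This is the code of \cite{WZ} with $m$ nodes for reconstruction, $m$ helpers and $\ell-m$ newcomers.

In the code $\mathcal{C}_0$ the polynomial $F$ is symmetric and has degree less than $m$ in each variable. Here $g_u=f_u$, the alphabet consists of the polynomials of degree less than $m$, and the dimension is $(m+1)/2=(n-d+2)/2$. In both codes any $m$ nodes determine $F$, so the distance is at least $d$.

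We say that nodes $u$ and $v$ {\it match} if
\begin{equation}\label{eq:match}
f_u(x_v)=g_v(x_u),\qquad f_v(x_u)=g_u(x_v).
\end{equation}
Honest nodes that report no conflict match. The following standard fact goes in the other direction.

\begin{lemma}\label{le:local}
In either code, if at least $\ell$ nodes match pairwise, then exactly one codeword agrees with their symbols.
\end{lemma}
\begin{proof}
Let $S$ be the set of these nodes, and take $S_0\subseteq S$ of size $m$. There is a unique $F$ with $\deg_XF<m$ and $F(x_u,Y)=f_u(Y)$ for $u\in S_0$. For $v\in S$ we have $g_v(x_u)=f_u(x_v)=F(x_u,x_v)$ for all $u\in S_0$, so $g_v(X)=F(X,x_v)$. Then for $u\in S$ we have $f_u(x_v)=g_v(x_u)=F(x_u,x_v)$ for all $v\in S$, so $f_u(Y)=F(x_u,Y)$. For $\mathcal{C}_0$, the polynomial $F$ has degree less than $m$ in each variable and $F(x_u,Y)=F(Y,x_u)$ for $u\in S_0$. Hence it is symmetric.
\end{proof}

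\section{Subspace Properties of Bivariate Words}
We begin with notation. For a graph $G$ on a set $W\subseteq[n]$, let $V_h(G)$ be the space of tuples $(f_u)_{u\in W}$ of polynomials of degree less than $h$ such that
$$f_u(x_v)=f_v(x_u)\quad\text{for every edge }uv\text{ of }G.$$
Let $\Sym_j$ be the space of symmetric polynomials $\phi(X,Y)$ of degree less than $j$ in each variable. For a set $S$ of pairs of nodes, let $r_j(S)$ be the rank of the map $\phi\mapsto(\phi(x_u,x_v))_{uv\in S}$ on $\Sym_j$.

These definitions also make sense when some points coincide. Call $(x_1,\dots,x_n)$ {\it generic} if its entries are distinct and, among all tuples in $\F_q^n$, it minimizes every $\dim V_h(G)$ and maximizes every $r_j(S)$, for $h,j\le n$.

\begin{lemma}\label{le:generic}
A uniformly random tuple fails to be generic with probability at most $2^{n^2+7}/q$.
\end{lemma}
\begin{proof}
At most $2n\cdot2^{n(n+1)/2}$ matrices are required to have their largest rank. For each it suffices that one nonzero minor, of degree at most $n^3$ in the points, does not vanish. By the Schwartz--Zippel lemma the failure probability, including that of a repeated point, is at most $3n^42^{n(n+1)/2}/q\le2^{n^2+7}/q$.
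\end{proof}

For the rest of this section the points are generic.

\begin{lemma}\label{le:rank}
If $S$ has maximum degree at most $j/8$ and $|S|\le j^2/8$, then $r_j(S)\ge3|S|/4$.
\end{lemma}
\begin{proof}
Color the nodes independently and uniformly with $j$ colors. Two disjoint edges receive the same unordered pair of colors with probability at most $2/j^2$, and two adjacent edges do so with probability $1/j$. There are at most $|S|j/8$ pairs of adjacent edges. So the expected number of coincidences is at most $|S|^2/j^2+|S|/8\le|S|/4$, and some coloring produces at least $3|S|/4$ different pairs.

Move the nodes of each color to one point, using $j$ distinct points. A member of $\Sym_j$ can take any symmetric array of values on the resulting grid. Hence the rank at the moved points is at least $3|S|/4$, and the generic rank is no smaller.
\end{proof}

Now fix polynomials $f_1,\dots,f_n$ and put
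$$e_{uv}=f_u(x_v)-f_v(x_u).$$
Their {\it agreement graph} $G$ joins distinct $u,v$ when $e_{uv}=0$. If $e_{uv}\ne0$, we call $uv$ a {\it conflict} and say that $u$ {\it misses} $v$. Let $\omega$ be the clique number of $G$. In the three properties below we assume that
\begin{equation}\label{eq:deg}
\deg f_u<\omega\quad\text{for all }u.
\end{equation}

\begin{property}\label{pr:sparse}
If $|W|\ge\omega+2j$, then the conflicts inside $W$ either have maximum degree greater than $j/8$ or number more than $j^2/8$.
\end{property}
\begin{proof}
Let $S$ be the set of conflicts inside $W$. It is nonempty because $|W|>\omega$. Put $w_u=\prod_{v\in W\setminus\{u\}}(x_u-x_v)^{-1}$. Then $\sum_{v\in W}w_v\,p(x_v)=0$ for every polynomial $p$ of degree at most $|W|-2$.

Take $\phi,\psi\in\Sym_j$ and let $A=(X-Y)\phi\psi$. The polynomial $A(x_u,Y)f_u(Y)$ has degree at most $\omega+2j-2$. Since $A$ is alternating,
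\begin{align*}
0&=\sum_{u,v\in W}w_uw_vA(x_u,x_v)f_u(x_v)\\
&=\sum_{uv\in S}w_uw_v(x_u-x_v)e_{uv}\,\phi(x_u,x_v)\psi(x_u,x_v).
\end{align*}
So the evaluations of $\Sym_j$ on $S$ are self-orthogonal under a diagonal form with nonzero coefficients. This gives $r_j(S)\le|S|/2$, and the property follows from Lemma \ref{le:rank}.
\end{proof}

\begin{property}\label{pr:dim}
Let $j$ be a positive multiple of $8$, and let $h=\omega+j$. If $|W|\ge\omega+3j$, then
$$\dim V_h(G[W])\ge\binom{h+1}{2}+\frac{j^2}{32}\;.$$
\end{property}
\begin{proof}
Let $S$ be a maximal set of conflicts inside $W$ with maximum degree at most $j/8$. Suppose $|S|<j^2/16$. Then fewer than $j$ vertices have degree $j/8$ in $S$. After they are deleted, every remaining conflict lies in $S$, which contradicts Property \ref{pr:sparse}. So Lemma \ref{le:rank}, applied to $j^2/16$ members of $S$, gives $r_j(S)\ge j^2/32$.

Consider the linear map that sends $(p_u)\in V_h(G[W])$ to $(p_u(x_v)-p_v(x_u))_{uv\in S}$. Its kernel contains the rows of every member of $\Sym_h$, and these form a space of dimension $\binom{h+1}{2}$ because $|W|\ge h$. For $\phi\in\Sym_j$, the tuple $p_u(Y)=\phi(x_u,Y)f_u(Y)$ lies in $V_h(G[W])$ and is sent to $(\phi(x_u,x_v)e_{uv})_{uv\in S}$. So the map has rank at least $r_j(S)$.
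\end{proof}

The next property is the main step. It concerns the vertices that are almost completely joined to an almost maximum clique. It says that edges among them with many common neighbors cannot be both numerous and spread out.

\begin{property}\label{pr:heavy}
There is an absolute constant $C_0$ for which the following holds. Let $R$ be a positive integer and $0<\delta\le1$. Let $I$ be a clique with $|I|\ge\omega-R$, and let $P$ be a set of vertices outside $I$, each missing at most $R$ vertices of $I$. Let $M$ be a set of edges of $G[P]$ with maximum degree at most $R$, such that the ends of each edge of $M$ have at least $\delta|P|$ common neighbors in $P$. Then
$$|M|\le C_0\,\delta^{-3}R^2.$$
\end{property}
\begin{proof}
Let $L=\lceil C\delta^{-3}\rceil$ and $\theta=\delta^2/512$, where $C$ is a sufficiently large absolute constant. We assume $|M|\ge2LR^2$ and contradict Property \ref{pr:dim}. Note that $|P|\ge4LR$.

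(1) {\it Choice of helpers: }Take a uniformly random subset $P_0\subseteq P$ of size $LR$. For $e\in M$, let $\Gamma(e)$ be the set of common neighbors of the ends of $e$ in $P_0$. By Chebyshev's inequality, $|\Gamma(e)|\ge\delta LR/2$ with probability at least $1/2$. So we can fix $P_0$ and a set $M_0\subseteq M$ of exactly $LR^2$ edges that satisfy this inequality.

Call an ordered pair $(y,y')\in P_0^2$ {\it weak} if $y,y'\in\Gamma(e)$ for fewer than $2\theta|M_0|$ edges $e\in M_0$. On average over $e\in M_0$, the set $\Gamma(e)$ contains at most $2\theta(LR)^2$ weak pairs. Hence one of these sets, of size $s\ge\delta LR/2$, contains at most $s^2/64$ weak pairs.

Start with $J$ equal to this set and $M_1=M_0$. Call $y,y'\in J$, possibly equal, {\it partners} if $y,y'\in\Gamma(e)$ for at least $\theta|M_0|$ edges $e$ of the current $M_1$. As long as possible, delete from $M_1$ an edge with $|\Gamma(e)\cap J|<\delta s/256$, or delete from $J$ a vertex with more than $s/8$ non-partners in $J$.

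A pair that is not weak stops being partners only after it loses more than $\theta|M_0|$ edges. Each edge deletion affects at most $(\delta s/256)^2$ pairs in $J$. So at most $(\delta s/256)^2/\theta\le s^2/64$ such pairs become non-partners while they are in $J$. Each vertex deletion uses up more than $s/8$ of the at most $s^2/32$ ordered non-partner pairs. Thus fewer than $s/4$ vertices are deleted.

At the end, $|J|\ge3s/4$, any two vertices of $J$ have at least $s/2$ common partners, and $|M_1|\ge\theta LR^2$. Let $U$ be the set of ends of edges in $M_1$; it may meet $J$. Each of the following sets has at least $\theta LR$ elements:
\begin{itemize}
\item the neighbors in $J$ of a vertex of $U$;
\item the common neighbors in $U$ of two partners.
\end{itemize}
For the second kind we used that $M_1$ has maximum degree at most $R$. There are at most $3L^2R^2$ such sets.

(2) {\it Coloring: }Color $J\cup U$ independently and uniformly with $\nu=262R$ colors. Call a color {\it broken} if two distinct vertices of $J$ with this color have no common partner of this color. Call a pair of distinct colors {\it covered} if it appears on the ends of an edge of $M_1$. We claim that some coloring satisfies:
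\begin{itemize}
\item[(a)] each set listed in (1) shows at least $\nu-R$ colors;
\item[(b)] at most $R$ colors are broken;
\item[(c)] at most $R\nu$ pairs of colors are not covered.
\end{itemize}
Condition (a) fails with probability at most
$$3L^2R^2\,2^{\nu}(1-R/\nu)^{\theta LR}\le3L^2R^2e^{262R-\theta LR/262}.$$
This is less than $1/4$ for large $C$, because $\theta L\ge C/(512\delta)$ and $L\le2C\delta^{-3}$.

A given color is broken with probability at most $(s/\nu)^2(1-1/\nu)^{s/2-2}$. As $s/\nu\ge C/524$, this is at most $R/(4\nu)$ for large $C$. By Markov's inequality, (b) fails with probability at most $1/4$.

The number of edges of $M_1$ carrying a given pair of colors has mean $\mu=2|M_1|/\nu^2$ and variance at most $\mu+4R|M_1|/\nu^3\le2\mu$. So the pair is uncovered with probability at most $2/\mu\le262^2/(\theta L)$. For large $C$ the expected number of uncovered pairs is at most $R\nu/4$, and (c) fails with probability at most $1/4$. This proves the claim.

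(3) {\it Regeneration at merged points: }Put $b=|I|$, $j=256R$, $h=\omega+j$ and $W=I\cup J\cup U$. Then $|W|\ge\omega+3j$ for large $C$, and
\begin{equation}\label{eq:enough}
(b-2R)+(\nu-3R)\ge h.
\end{equation}
Move all vertices of color $a$ to one point $\xi_a$. Choose the $\xi_a$ distinct from each other and from the points of $I$. By genericity this cannot decrease $\dim V_h(G[W])$, so it suffices to bound this dimension at the moved points. Let $(p_u)\in V_h(G[W])$.

Suppose $y,y'\in J$ are partners of the same color. At any common neighbor $v$,
$$p_y(x_v)=p_v(x_y)=p_v(x_{y'})=p_{y'}(x_v).$$
Their common neighbors occupy at least $b-2R$ points in $I$ and at least $\nu-R$ points $\xi_a$. So $p_y=p_{y'}$ by (\ref{eq:enough}). Consequently all vertices of $J$ with an unbroken color $a$ hold one polynomial $\phi_a$.

Suppose $u,u'\in U$ have the same color. By (a) and (b), there are at least $\nu-3R$ unbroken colors $a$ that appear among the neighbors in $J$ of $u$ and also among those of $u'$. For each of them,
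$$p_u(\xi_a)=\phi_a(x_u)=\phi_a(x_{u'})=p_{u'}(\xi_a).$$
The two polynomials also agree at $b-2R$ points of $I$, so $p_u=p_{u'}$. Write $\psi_a$ for the polynomial held by the vertices of $U$ with color $a$, and put $\psi_a=0$ if there are none. For a covered pair we have $\psi_a(\xi_{a'})=\psi_{a'}(\xi_a)$. By (c), the matrices $(\psi_a(\xi_{a'}))$ lie in a space of dimension at most $\binom{\nu+1}{2}+R\nu$.

The tuple $(p_u)$ is determined by this matrix together with $(p_i)_{i\in I}$. Indeed, suppose both are zero. For $u\in U$, the polynomial $p_u$ vanishes at all $\xi_a$ and at $b-R$ points of $I$, so it is zero. Each $y\in J$ has a partner, so by (a) the polynomial $p_y$ then vanishes at $(\nu-R)+(b-R)$ points, and it is zero as well.

Since $I$ is a clique, the tuples $(p_i)_{i\in I}$ lie in a space of dimension $bh-\binom{b}{2}=\binom{h+1}{2}-\binom{h-b+1}{2}$. As $h-b\ge j$ and $\nu=j+6R$, we obtain
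\begin{align*}
\dim V_h(G[W])-\tbinom{h+1}{2}&\le\tbinom{\nu+1}{2}-\tbinom{j+1}{2}+R\nu\\
&\le7R\nu=1834R^2.
\end{align*}
But $j^2/32=2048R^2$, contrary to Property \ref{pr:dim}.
\end{proof}

\section{Construction of the Decoder}
We first show that the subspace properties make the clique problem tractable, and then describe the decoder.

\subsection{Finding a maximum clique}
\begin{lemma}\label{le:search}
Let $G$ be the agreement graph of polynomials satisfying (\ref{eq:deg}) at generic points. There is a randomized polynomial-time algorithm that, given only $G$ and $\omega$, outputs a maximum clique with probability at least $1/\mathrm{poly}(n)$.
\end{lemma}
\begin{proof}
Fix a maximum clique $Q$, which is used only in the analysis. A {\it state} $(I,P,R)$ consists of a clique $I$, a power of two $R$, and a set $P$ of vertices outside $I$, each missing at most $R$ vertices of $I$. It is {\it good} if
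$$Q\subseteq I\cup P\quad\text{and}\quad|Q\setminus I|\le R.$$
Write $A=Q\setminus I$ and $p=|P|$. In a good state $|I|\ge\omega-R$, so Property \ref{pr:heavy} applies, and $|I\setminus Q|\le R$. The {\it weight} of a state is
$$\Phi=(p+4R)^DR^{D'}.$$
A state is {\it small} if $R<R_0$ and $p<R_0^8$. Here $R_0$, $D$ and $D'$ are sufficiently large absolute constants.

We describe a random polynomial-time move with the following guarantee.

{\it Claim: }For each good state that is not small, there is a $\beta\le1/2$ such that, with probability at least $\beta$, the move produces a good state of weight at most $\beta\Phi$.

The Claim implies the lemma. Start from $I=\emptyset$ and $P=[n]$, with $R$ the least power of two that is at least $\omega$. This state is good and has polynomial weight $\Phi$. By induction, a good small state is reached within $\log_2\Phi$ moves with probability at least $1/\Phi$. There we guess $A\subseteq P$ uniformly, and output $A$ together with the vertices of $I$ adjacent to all of $A$. For the correct guess this set is a clique containing $Q$, so it equals $Q$. A run is abandoned if it uses more moves or if a step cannot be carried out.

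Let $G_\delta$ consist of the edges of $G[P]$ whose ends have at least $\delta p$ common neighbors in $P$. Greedily choose a maximal subgraph $M_\delta$ of $G_\delta$ with maximum degree at most $R$. Then $|M_\delta|\le C_0\delta^{-3}R^2$, and every other edge of $G_\delta$ has an end of degree $R$ in $M_\delta$. To {\it restrict to} $u,v$ means to replace $P$ by the set consisting of $u$, $v$ and their common neighbors in $P$. If $u,v\in A$ are distinct and $uv\notin G_\delta$, this keeps the state good and leaves fewer than $\delta p+2$ vertices in $P$.

(1) {\it The case $p\ge\max\{R,R_0\}^8$: }Let $\delta=p^{-1/12}$, and let $Z$ be the set of ends of edges in $M_\delta$. Then $|Z|\le2C_0p^{1/2}$, and $Z$ meets every edge of $G_\delta$. Choose $u,v\in P$ uniformly. According to a fair coin, either replace $P$ by $Z\cup\{u\}$ or restrict to $u,v$.

If $|A\setminus Z|\le1$, the first option keeps the state good for a suitable $u$. Otherwise we use the second option with distinct $u,v\in A\setminus Z$. In both cases the new value of $p+4R$ is at most $p^{23/24}$, provided $R_0$ is large. So the Claim holds with $\beta=p^{-3}$ when $D\ge72$.

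(2) {\it The case $R\ge R_0$ and $p<R^8$: }Define sets $Z_4\subseteq Z_5\subseteq\cdots$ as follows, starting from $Z_3=\emptyset$. If $2^iR\ge p$, let $Z_i=P$. Otherwise obtain $Z_i$ by adding to $Z_{i-1}$ the vertices of degree at least $R/(40i^2)$ in $M_{2^{-i}}$. At most $80C_0i^28^iR$ vertices are added, so
$$|Z_i|\le C_116^iR$$
for an absolute constant $C_1$. A fair coin selects one of the following two procedures.

{\it Procedure (a).} Choose $i\ge4$ with probability $2^{3-i}$, choose $u,v\in Z_{i+1}$ uniformly, and restrict to $u,v$.

This is the procedure we use when $|A\setminus Z_4|>R/10$. Since $\sum_{i\ge4}i^{-2}<1$, some set $A_i=A\cap(Z_{i+1}\setminus Z_i)$ has at least $R/(10i^2)$ elements. For this $i$ we have $2^iR<p<R^8$, so $i<7\log_2R$ and $|A_i|\ge4$ when $R_0$ is large. Every edge of $G_{2^{-i}}$ inside $A_i$ belongs to $M_{2^{-i}}$, so these edges have maximum degree less than $|A_i|/4$. Hence at least half of the ordered pairs in $A_i^2$ are distinct and not joined in $G_{2^{-i}}$. The move selects such a pair with probability at least
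$$\frac12\cdot2^{3-i}\cdot\frac{|A_i|^2}{2|Z_{i+1}|^2}\ge2^{-C_2i},$$
where $C_2\ge1$ is an absolute constant. The new value of $p+4R$ is then at most $7\cdot2^{-i}p\le2^{-i/4}p$. So the Claim holds with $\beta=2^{-C_2i}$ when $D\ge4C_2$.

{\it Procedure (b).} Put $C_3=16^4C_1$, $\eta=1/(8192(C_3+1))$ and $T=\lceil C_3/\eta\rceil$. Start with $W=I\cup Z_4$, so that $|W|\le\omega+C_3R$. While $|W|>\omega+R/10$, do the following. Take a set $\Lambda$ of $\lceil\eta R\rceil$ vertices of $W$, each having at least $\eta R$ conflicts in $W$. According to a fair coin, either delete $\Lambda$ from $W$, or choose $u\in\Lambda$ uniformly and delete the vertices that $u$ misses. There are at most $T$ iterations.

Afterwards, take a maximal matching of conflicts inside $W$, and let $I'$ be the clique formed by the unmatched vertices of $W$. Let $P'$ consist of the vertices of $(I\cup P)\setminus I'$ that miss at most $R/2$ vertices of $I'$. The new state is $(I',P',R/2)$.

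This is the procedure we use when $|A\setminus Z_4|\le R/10$. Call an iteration {\it successful} if it deletes at most $R/(10T)$ vertices of $Q$. While all iterations are successful, $|Q\setminus W|\le R/5$. Then $W\setminus Q$ has at most $(C_3+1)R$ vertices, and it meets every conflict inside $W$.

We check that $\Lambda$ exists. If not, deleting fewer than $\eta R$ vertices from $W$ leaves a set of at least $\omega+R/16$ vertices. Its conflicts have maximum degree less than $\eta R$ and number at most $(C_3+1)\eta R^2=R^2/8192$. This contradicts Property \ref{pr:sparse} with $j=R/32$.

If $|Q\cap\Lambda|\le R/(10T)$, deleting $\Lambda$ is successful. Otherwise $u\in Q$ with probability at least $1/(10T)$, and then no vertex of $Q$ is deleted. So all iterations are successful with probability at least $(20T)^{-T}$.

In that event the final $W$ satisfies $|W\setminus Q|\le3R/10$. The matching thus has at most $3R/10$ edges, each with at most one end in $Q$. Hence $|I'\setminus Q|\le|Q\setminus I'|\le R/2$, and the new state is good. Also $|P'|\le p+|I\setminus I'|\le p+3R/2$, so $|P'|+2R\le p+4R$. The weight therefore drops by a factor of at least $2^{D'}$. The Claim holds with $\beta=(20T)^{-T}/2$ when $2^{-D'}\le\beta$.

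Finally, each random choice can be made with $O(\log n)$ fair bits at a loss of a constant factor in the relevant probabilities. There are $O(\log n)$ choices in a run, so the success probability remains inverse polynomial.
\end{proof}

\subsection{The decoder}
Let $c=n-t$, and let $\kappa\ge1$ be an error parameter. The decoder is specified by the points and by a binary seed of length polynomial in $n$ and $\kappa$. On input $K$ it proceeds as follows.
\begin{enumerate}
\item Let $G_0$ be the complement of $K$, and compute a basis of $V_c(G_0)$. Form the graph $G\supseteq G_0$ that joins distinct $u,v$ whenever $p_u(x_v)=p_v(x_u)$ for every $(p_u)\in V_c(G_0)$.
\item For each candidate value of $\omega$ from $c$ to $n$, run the algorithm of Lemma \ref{le:search} on $G$ polynomially many times, taking fresh bits from the seed for each run.
\item If some run returns a clique $W$ of $G$ with $|W|\ge c$, output $E=[n]\setminus W$ for the first such run. Otherwise output $\bot$.
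\end{enumerate}

\begin{theorem}\label{th:main}
Let $2t+1\le d\le n$, and let $q\ge2^{n^2+\kappa+8}$ be an odd prime power. Choose the points and the seed uniformly at random. With probability at least $1-2^{-\kappa}$, the resulting deterministic decoder is $t$-robust for both $\mathcal{C}_0$ and $\mathcal{C}_1$, simultaneously for all inputs. These codes have dimensions
$$\frac{n-d+2}{2}\quad\text{and}\quad\frac{(n-d+1)(n-2t)}{2n-d-2t}\;.$$
The decoder runs in time polynomial in $n$, $\kappa$ and $\log q$. It is sound for every choice of distinct points and every seed.
\end{theorem}
\begin{proof}
The running time is clear from the description. We verify the two conditions.

(1) {\it Soundness: }For $u\in H$, write $f_u$ and $g_u$ in the same variable $Y$ and define
$$s_u=f_u+g_u,\qquad s'_u=\frac{f_u-g_u}{Y-x_u}\;.$$
Both are polynomials of degree less than $\ell$. For distinct $u,v\in H$, put $\alpha=f_u(x_v)-g_v(x_u)$ and $\alpha'=f_v(x_u)-g_u(x_v)$. Then
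\begin{align*}
s_u(x_v)-s_v(x_u)&=\alpha-\alpha',\\
s'_u(x_v)-s'_v(x_u)&=(\alpha+\alpha')/(x_v-x_u).
\end{align*}
As $q$ is odd, $u$ and $v$ match if and only if both left sides vanish. In particular they vanish on every edge of $G_0[H]$.

Let $\pi(Y)=\prod_{v\in B}(Y-x_v)$. Define
$$p_u(Y)=\pi(x_u)\pi(Y)s_u(Y)\ \ (u\in H),\qquad p_u=0\ \ (u\in B).$$
These polynomials have degree less than $\ell+t=c$. On a pair that meets $B$, both $p_u(x_v)$ and $p_v(x_u)$ are zero. Hence $(p_u)\in V_c(G_0)$, whatever was reported on such pairs.

If $uv$ is an edge of $G[H]$, it follows that $p_u(x_v)=p_v(x_u)$. Since $\pi(x_u)\pi(x_v)\ne0$, we get $s_u(x_v)=s_v(x_u)$. The same argument applies to $s'$. So honest nodes that are adjacent in $G$ match. If the output is $E$, then $H\setminus E$ is a clique of $G$ with at least $n-2t=\ell$ nodes, and Lemma \ref{le:local} applies.

(2) {\it Validity: }By Lemma \ref{le:generic}, the points are generic except with probability $2^{-\kappa-1}$. Fix generic points. If the honest symbols agree with a codeword, then $H$ is a clique of $G_0$. So the clique number $\omega$ of $G$ is at least $c$.

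For each non-edge $uv$ of $G$, the equation $p_u(x_v)=p_v(x_u)$ defines a hyperplane of $V_c(G_0)$. Fewer than $q$ hyperplanes cannot cover a vector space over $\F_q$. So some member of $V_c(G_0)$ has agreement graph exactly $G$. Its degrees are less than $c\le\omega$, so (\ref{eq:deg}) holds and Lemma \ref{le:search} applies to $G$.

With $(n^2+\kappa+1)\,\mathrm{poly}(n)$ runs at the correct value of $\omega$, the probability that no maximum clique is found is at most $2^{-n^2-\kappa-1}$. There are at most $2^{n^2}$ inputs $K$. Hence, except with probability $2^{-\kappa-1}$, one seed succeeds on all inputs for which $G$ has a clique of size $c$.
\end{proof}

\section{Conclusion}
We have shown that the symmetric bivariate code of dimension $(n-d+2)/2$ admits robust conflict decoding up to half its distance in polynomial time. This removes both the exponential running time and the loss of dimension found in the two constructions of \cite{AK}. The result extends to the cooperative regenerating code of \cite{WZ}.

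Two limitations remain. The evaluation points are sampled rather than explicit, and each takes $O(n^2+\kappa)$ bits. The exponent in the running time is a very large constant, which we have not tried to optimize. It would be interesting to find explicit points in a field of polynomial size, and a decoder fast enough for practical use.

\end{document}
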